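# Jet and hadron suppression in a QCD plasma: exact bounds on shower formation and collision kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with MARTINI indicate that a parton shower completed before the plasma appears cannot reproduce hadron and jet $R_{AA}$ together. They also indicate that different collision kernels differ mainly in soft radiation. We derive inequalities for both effects that hold for every collision kernel. The AMY splitting rate is shown to have a positive spectral representation, and hence to decrease with energy at fixed momentum fraction. In an energy-conserving cascade, this bounds jet suppression in terms of hadron suppression. For rates of soft-gluon form, the kernel, the size of the coupling and the medium history drop out of the bound, leaving an explicit limit on how far the shower can have developed when the plasma forms. We also prove a sharp bound on the change of the rate under a change of kernel, and show that the effect of the kernel's long-distance part falls exponentially in the square root of the gluon energy.

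## I. Introduction

Energetic partons are produced before the quark-gluon plasma (QGP) forms in a heavy-ion collision, and they lose energy as they cross it. Single hadrons mostly record the loss of one parton, while reconstructed jets record that of a whole shower. Comparing the two tests both the parton-medium interaction and the space-time structure of the shower.

Modarresi-Yazdi, Shi, Gale and Jeon [1] made this comparison with MARTINI [2], which uses the rates of Arnold, Moore and Yaffe (AMY) [3]. They sampled fifty settings of the running coupling. With an instantaneous shower none described both hadron and jet $R_{AA}$, and formation times assigned as in Ref. [4] removed the conflict.

The underlying mechanism, that a jet with more resolved partons loses more energy, is well known [5–7]. Recent studies introduce a scale at which the medium takes over from the vacuum shower and fix it by comparison with data [8–10], or compute the resolved structure by resummation [11]. Each adopts a particular interaction model. They leave open whether another kernel or medium history could rescue an instantaneous shower.

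The second subject of Ref. [1], continuing Ref. [12], is the collision kernel. After the coupling is retuned, the leading-order (LO), next-to-leading-order (NLO) [13] and non-perturbative (NP) [14] kernels give nearly equal $R_{AA}$ but different soft radiation. The dependence of the rate on the kernel is known from numerical solutions [14,15] and from opacity and logarithmic expansions [16–18]. We are not aware of non-asymptotic bounds valid for a general kernel.

In this work we obtain three such results:

1. An exact spectral representation of the rate, Eq. (6).
2. An inequality between jet and hadron suppression, Eq. (14), with the kernel-independent form (16).
3. Bounds on the difference between the rates of any two kernels, Eqs. (20) and (23).

The tools are borrowed from other settings. They are the Birman–Schwinger operator [19], Agmon's weighted estimates [20], the tagged fragment of fragmentation theory [21], and Poissonian quenching weights [22].

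Section II treats the rate and Sec. III defines the class of evolution models. Section IV gives the results on formation time and on kernels, and Sec. V concludes. Two appendices complete the proofs.

## II. Splitting rates for an arbitrary kernel

### A. The rate equation

Let a parton of energy $E$ split into fractions $x$ and $1-x$, and set $\epsilon=Ex(1-x)$. Without the final-state statistical factors, the AMY rate is [3,14]

$$
\frac{d\Gamma}{dx}=\frac{\alpha_sP(x)}{4\epsilon^2}\int\!\frac{d^2h}{(2\pi)^2}\,\mathrm{Re}\,[2\mathbf h\cdot\mathbf g],
\qquad
2\mathbf h=\frac{i(h^2+M^2)}{2\epsilon}\,\mathbf g+V\mathbf g .
\tag{1}
$$

Here $P$ is the DGLAP function, and $M^2=(1-x)m_x^2+xm_{1-x}^2-x(1-x)m_1^2$ is built from the thermal masses. It is positive in all three channels, because $m_g^2<4m_q^2$.

In impact-parameter space [23], the collision operator is multiplication by

$$
V(b)=C_1\sigma(b)+C_x\sigma(xb)+C_{1-x}\sigma((1-x)b),
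\qquad
\sigma(b)=\int\!\frac{d^2q}{(2\pi)^2}\bar C(q)\,[1-J_0(qb)] .
\tag{2}
$$

We allow any nonzero isotropic kernel $\bar C\ge0$ with $\int d^2q\,\bar C\ln(1+q^2/M^2)<\infty$.

The color coefficients are $(\frac32,\frac32,\frac32)$ or a permutation of $(\frac32,\frac32,-\frac16)$. The negative entry does no harm. Since $\sqrt\sigma$ is a weighted $L^2$ norm of $1-e^{i\mathbf q\cdot\mathbf b}$, it obeys the triangle inequality. Each $\sigma$ in Eq. (2) is therefore at most twice the sum of the other two.

It follows that $V$ is continuous and positive for $b>0$. At large $b$ it lies between a positive constant and a multiple of $b^2$, and $\int_0^1V\,db/b<\infty$. Only these properties are used below, so they can be checked directly for a kernel given in $b$ space.

### B. Spectral representation

Write $A=h^2+M^2=-\nabla_b^2+M^2$ and $\mathbf g=-4i\epsilon\,\psi$. Equation (1) becomes $(A-2i\epsilon V)\psi=\mathbf h$. Its solution at $V=0$ is $\psi_0=\mathbf h/A$. In $b$ space, after removal of a constant phase, this is the real field $\hat{\mathbf b}\,MK_1(Mb)/2\pi$. The remainder $\chi=\psi-\psi_0$ obeys

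$$
A\chi=2i\epsilon V\psi .
\tag{3}
$$

Let $(\cdot,\cdot)$ be the $L^2$ product. The field $\psi_0$ does not contribute to $\mathrm{Re}\,\mathbf g$, and $(\mathbf h,\chi)=(\psi_0,A\chi)$. Therefore

$$
\frac{d\Gamma}{dx}=4\alpha_sP(x)F(\epsilon),\qquad F=\mathrm{Re}\,(\psi_0,V\psi).
\tag{4}
$$

Now define $\varphi=V^{1/2}\psi_0\in L^2$ and $K=V^{1/2}A^{-1}V^{1/2}$. The operator $K$ is self-adjoint and non-negative (App. A). At fixed $x$, neither $\varphi$ nor $K$ depends on $E$. Equation (3) is solved by

$$
V^{1/2}\psi=(1-2i\epsilon K)^{-1}\varphi .
\tag{5}
$$

Let $\mu$ be the spectral measure of $K$ in the state $\varphi$. For real $\kappa$, the real part of $(1-2i\epsilon\kappa)^{-1}$ equals its squared modulus. Hence

$$
\boxed{\;F(\epsilon)=\int_0^\infty\frac{d\mu(\kappa)}{1+4\epsilon^2\kappa^2}=\int d^2b\;V|\psi|^2\;}
\tag{6}
$$

with $\mu$ positive and finite.

Thus, for every kernel, channel and value of $x$, the rate decreases with $E$, and $E^2d\Gamma/dx$ increases. The rate never exceeds its Bethe–Heitler value, which corresponds to $F(0)=\int d^2b\,V\psi_0^2$.

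As a check, take $V=\hat qb^2/4$ and $M\to0$. Then

$$
\psi=\frac{\mathbf b}{2\pi b^2}\exp\!\big[-(1-i)\sqrt{\epsilon\hat q}\;b^2/4\big].
$$

The last integral in Eq. (6) gives $d\Gamma/dx=(\alpha_sP/2\pi)\sqrt{\hat q/\epsilon}$, the standard harmonic result.

### C. Soft-gluon form

For gluon emission with $x\to0$ one has $V\to C_A\sigma$, $M\to m_g$ and $\epsilon\to\omega=xE$. The rate for an emitter of species $a$ becomes

$$
x\frac{d\Gamma_a}{dx}=c_a\,\gamma(xE),\qquad c_g=1,\quad c_q=\tfrac49 ,
\tag{7}
$$

with $\gamma=8\alpha_sC_AF$. By Eq. (6), $\gamma$ is bounded and decreasing for every kernel. Using Eq. (7) for all $x\le\frac12$ is an approximation, and we say explicitly where it is made.

## III. Jets in an evolving medium

### A. Parton evolution

The plasma appears at time $\tau_0$. A jet of vacuum momentum $p$ then consists of partons with energies $E_i=z_ip$, where $\sum_iz_i=1$. For an instantaneous shower these are the final shower partons. For a time-ordered shower they are the partons present at $\tau_0$, and in-cone vacuum splittings continue afterwards.

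We consider all models with the following properties.

**(i) Cascade.** Each parton splits collinearly into fractions $x\le\frac12$ and $1-x$, at a rate $\Gamma_a(E,x,t)\,dx$ summed over channels. Both daughters continue to evolve. The rate is non-increasing in $E$, and $x\Gamma_a$ is bounded. Partons gain no energy from the medium, and are removed when they reach the thermal scale.

**(ii) Escape.** The softer daughter of a medium-induced splitting is lost from the jet if its energy is below a scale $\omega_s$. Other partons may stay in the cone or leave it. No momentum enters the jet from outside.

**(iii) Factorization.** The momentum fractions in vacuum splittings and in hadronization are those of $p+p$ collisions. After a medium-induced splitting, the harder daughter inherits the remaining vacuum history.

Equation (6) shows that the full AMY rates of every kernel satisfy the conditions in (i). They still do when multiplied by a bounded running coupling that decreases with $E$. Collisional losses can be added if the total rate keeps these properties.

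The scale $\omega_s$ is an input. It represents thermalization and out-of-cone broadening, and it can also be imposed by a cut on jet constituents.

### B. Soft medium and observables

The rates depend on a path $\ell$, meaning a hydrodynamic event, a production point and a direction. The distribution of paths is arbitrary. We require only that it be the same for all partons and independent of the vacuum shower.

The $p+p$ yields of hadrons and jets above a threshold are taken to fall as its power $-m$, with $m\ge1$. For hadrons we use the cumulative ratio, at a momentum $k$ above the thermal scale:

$$
R\equiv R^h_{AA}(>k)=\frac{N_{AA}(>k)}{N_{\rm bin}N_{pp}(>k)} .
\tag{8}
$$

For jets, let $Y\le1$ be the retained fraction of the momentum, and define the quenching factor

$$
Q(p)=\mathbb E\,[Y^m].
\tag{9}
$$

This equals $R^{\rm jet}_{AA}(p)$ when the distribution of $Y$ does not depend on $p$. In general it bounds averages of the measured ratio. For any $p_1$ and $0<r<m$,

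$$
\int_{p_1}^\infty\frac{dp}{p^{1+r}}\,R^{\rm jet}_{AA}(p)\le\int_{p_1}^\infty\frac{dp}{p^{1+r}}\,Q(p)^{1-r/m}.
\tag{10}
$$

Indeed, the left side equals $\int dp\,p^{-1-r}\,\mathbb E[Y^{m-r}\Theta(Yp-p_1)]$. The step function is at most $\Theta(p-p_1)$, and $\mathbb E[Y^{m-r}]\le Q^{1-r/m}$ by Jensen's inequality.

## IV. Results

Section IV A bounds the state of the shower at $\tau_0$. Section IV B compares the rates of different kernels.

### A. When a shower formation time is necessary

Let $\Gamma^+$ be the larger of the quark and gluon rates. Let $\Gamma_i^-$ be the smallest rate among the species that parton $i$ and its descendants can take. With $w(x)=1-(1-x)^m$ and $x_i=\min(\frac12,\omega_s/E_i)$, define on each path

$$
S(k)=\int dt\int_0^{1/2}\!dx\,\Gamma^+(k,x,t)\,w(x),
\qquad
S_i=\int dt\int_0^{x_i}\!dx\,\Gamma_i^-(E_i,x,t)\,w(x).
\tag{11}
$$

We use twice the fact that a Poisson process of intensity $\Gamma\,dt\,dx$ satisfies $\mathbb E\prod(1-x)^m=\exp(-\int\Gamma w\,dt\,dx)$.

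#### 1. A lower bound for hadrons

Take a hadron of vacuum momentum $k_0$. Follow its line of ancestors, choosing the harder daughter at each medium-induced splitting.

While the energy of this line exceeds $k$, its splitting rate is at most $\Gamma^+(k,x,t)$, by (i). Its splittings can therefore be generated by discarding points from a Poisson process of that intensity. Let $\tilde Y=\prod(1-x)$, taken over all points of the process.

If $k_0\tilde Y>k$, the energy of the line never falls to $k$, and the hadron ends above $k$. Other daughters can only add hadrons. Thus $N_{AA}(>k)\ge N_{\rm bin}\,\mathbb E\,N_{pp}(>k/\tilde Y)$, which gives

$$
R\ge\mathbb E[\tilde Y^m]=\langle e^{-S(k)}\rangle_\ell .
\tag{12}
$$

#### 2. An upper bound for jets

Fix the vacuum shower. Let $Y_i$ be the fraction of $E_i$ that remains in the jet.

Call a medium-induced splitting in the family of parton $i$ *soft* if $x<x_i$. Its softer daughter has energy below $\omega_s$ and is lost. Call all other splittings *hard*, including vacuum ones. We keep both of their daughters and ignore every other loss, which can only increase $Y_i$. Medium-induced hard splittings occur at a bounded rate per parton, so the family stays finite.

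A final parton $j$ then has energy $E_i\pi_jy_j$. Here $\pi_j$ is the product of its fractions at hard splittings, and $y_j$ is the product of its factors $1-x$ at soft ones. Since $\sum_j\pi_j=1$, convexity gives

$$
Y_i^m\le\Big(\sum_j\pi_jy_j\Big)^m\le\sum_j\pi_jy_j^m .
$$

The last sum is the mean of $y^m$ along a tagged line, which at each hard splitting picks a daughter with probability equal to its fraction.

The energy of the tagged line never exceeds $E_i$. By (i), its rate of soft splittings is at least $\Gamma_i^-(E_i,x,t)$, whatever its history. These splittings therefore contain a Poisson process of that intensity, and

$$
\mathbb E[Y_i^m]\le\langle e^{-S_i}\rangle_\ell .
\tag{13}
$$

Let $\rho_i\in[0,1]$ be any number such that $S_i\ge\rho_iS(k)$ on every path. Jensen's inequality and Eq. (12) give

$$
\mathbb E[Y_i^m]\le\langle e^{-\rho_iS(k)}\rangle_\ell\le\langle e^{-S(k)}\rangle_\ell^{\rho_i}\le R^{\rho_i}.
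$$

Finally, apply Minkowski's inequality to $Y=\sum_iz_iY_i$ and average over vacuum showers:

$$
\boxed{\;Q(p)\le\Big\langle\Big(\sum_iz_i\,R^{\rho_i/m}\Big)^{m}\Big\rangle_{\rm sh}\le\Big\langle\sum_iz_i\,R^{\rho_i}\Big\rangle_{\rm sh}\;}
\tag{14}
$$

This holds for the full AMY rates with a running coupling. It includes the whole cascade and the recapture of radiation by the cone. The last member requires only the one-parton distribution of the shower. In a pure gluon cascade, $\rho_i=1$ is allowed whenever $E_i\le k\le2\omega_s$.

#### 3. Eliminating the kernel

Now take rates of the form (7), with $\gamma(\omega,t)$ any non-increasing function of $\omega$. On each path,

$$
\int dt\,\gamma(\omega,t)=\int d\lambda(s)\,\Theta(s-\omega)
$$

for a positive measure $\lambda$ on $(0,\infty]$. Define $W(y)=\int_0^{\min(y,1/2)}w(x)\,dx/x$. Then

$$
S(k)=\int d\lambda\,W(s/k),\qquad S_i=c_i\int d\lambda\,\min\{W(s/E_i),\,W(\omega_s/E_i)\}.
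$$

Here $c_i=1$ for a gluon whose descendants are all gluons, and $c_i=\frac49$ otherwise.

The function $W$ is non-decreasing and vanishes at zero. It is concave, because $w(x)/x$ is non-increasing. Consequently,

$$
W(s/E_i)\ge\min(1,k/E_i)\,W(s/k),
\qquad
W(\omega_s/E_i)\ge\frac{W(\omega_s/E_i)}{W(1/2)}\,W(s/k).
$$

Whatever $\lambda$ is, Eq. (14) therefore holds with

$$
\rho_i=c_i\min\Big\{\frac k{E_i},\;\frac{W(\omega_s/E_i)}{W(1/2)}\Big\}.
\tag{15}
$$

For $k\le2\omega_s$, concavity reduces this to $\rho_i=c_i\min(1,k/E_i)$.

Put $\xi=\sum_iz_i\rho_i\le1$. Convexity, first in $\rho_i$ and then in $\xi$, turns Eq. (14) into

$$
\boxed{\;Q(p)\le\big\langle\,[\,1-\xi\,(1-R^{1/m})\,]^m\big\rangle_{\rm sh}\le1-\langle\xi\rangle_{\rm sh}\,(1-R)\;}
\tag{16}
$$

where, for $k\le2\omega_s$,

$$
\xi=\frac1p\sum_ic_i\min(E_i,k).
\tag{17}
$$

The kernel, the size of the coupling and the hydrodynamic history no longer appear. The number $\xi$ depends only on the vacuum shower at $\tau_0$. It grows from $ck/p$ for a single parton to $1$ for a shower of soft gluons.

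Two refinements of Eq. (15) can be made separately.

- *Running coupling.* Suppose Eq. (7) carries a further factor $h(E,t)$ that is non-increasing in $E$. The same argument, applied at each time, multiplies $\rho_i$ by $\min\{1,\inf_{t,\ell}h(E_i,t)/h(k,t)\}$.
- *Hadronization.* Suppose hadrons take a fraction $z$ of the outgoing parton momentum, distributed independently of $k_0$ with mean $\bar z$. Then Eq. (12) holds with $S(k/z)$, which is concave in $z$. By Jensen's inequality, $k$ may be replaced by $k/\bar z$ in Eq. (15), which strengthens the bound.

#### 4. Consequences and sharpness

Equation (16) gives a necessary condition for describing both observables:

$$
\langle\xi\rangle_{\rm sh}\le\frac{1-Q}{1-R}.
\tag{18}
$$

If the completed shower violates it, no kernel, overall coupling or medium history can repair the instantaneous model. Some splittings must then be invisible to the medium at $\tau_0$. They may occur later, or their products may still act as one color charge. The prescription of Refs. [1,4] evades the bound by switching off unformed partons, for which only $\rho_i=0$ is guaranteed.

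The bound is sharp in two limits.

First, take $\gamma\propto\Theta(s-\omega)/s$ with $s\to0$, so that every gluon loses a fixed energy $\Delta E$. Let each hadron carry the full momentum of a gluon, and let jets consist of $N$ gluons harder than $k$, with $k\le2\omega_s$. Then $\xi=Nk/p$ and, for $\Delta E<k$,

$$
R=(1+\Delta E/k)^{-m},\qquad Q=[1-\xi(R^{-1/m}-1)]^m .
$$

This saturates Eq. (16) to first order in $\Delta E$, so the exponent $k/E_i$ cannot be increased within the class.

Second, a medium whose paths are either empty or opaque has $Q=R$. This saturates the bound at $\xi=1$.

For orientation, take $m=5$, $R=0.15$ at $k=7$ GeV, and $Q=0.45$ at $p=100$ GeV. These are rounded values typical of central Pb+Pb collisions at 2.76 TeV [24,25], with $Q$ identified with the jet $R_{AA}$. Assume $\omega_s\ge3.5$ GeV.

- A shower developed entirely into partons softer than $k$, with the asymptotic gluon momentum share $16/25$, has $Q\le0.25$ by Eq. (14). It is excluded for every kernel and medium.
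- Any shower with $\xi>0.47$ in all jets is excluded by Eq. (16). Seven gluons above 7 GeV suffice.
- The fixed-loss example reproduces both numbers at $\xi\simeq0.32$.

For jets with a common $\xi$, the largest value compatible with this pair of numbers thus lies between $0.32$ and $0.47$. The last example also shows that some condition on the shower is unavoidable in a statement that formation time is necessary.

### B. Dependence on the collision kernel

We return to the exact rate. Consider two potentials $V_1$ and $V_2$ at the same $x$, $M$ and $\epsilon$. The symmetry of $A$ gives the identity (App. B)

$$
F_2-F_1=\mathrm{Re}\int d^2b\,(V_2-V_1)\,\psi_1\cdot\psi_2 .
$$

By Eq. (6), $\nu_j=V_j|\psi_j|^2/F_j$ is a probability density of dipole sizes. Define the relative difference

$$
D(u,v)=\frac{|u-v|}{\sqrt{uv}}=2\sinh\big(\tfrac12|\ln(u/v)|\big).
$$

Taking absolute values in the identity and dividing by $\sqrt{F_1F_2}$, we obtain

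$$
D(F_1,F_2)\le\int d^2b\;D(V_1,V_2)\sqrt{\nu_1\nu_2}.
\tag{19}
$$

The Cauchy–Schwarz inequality now gives two bounds:

$$
\boxed{\;\Big|\ln\frac{F_2}{F_1}\Big|\le\sup_b\Big|\ln\frac{V_2}{V_1}\Big|,
\qquad
D(F_1,F_2)^2\le\int d^2b\;\nu_1\,D(V_1,V_2)^2\;}
\tag{20}
$$

Both become equalities when $V_2/V_1$ is constant and $\epsilon\to0$. The first says that multiple scattering never amplifies a relative uncertainty in the potential. The second encloses the rate of any new kernel using only the solution for a reference kernel.

It remains to find which dipole sizes matter. Define

$$
d(b)=\int_0^b\sqrt{\epsilon V(b')}\,db' .
\tag{21}
$$

Appendix B proves that, for every kernel and $0<\theta<1$,

$$
\int d^2b\;\nu\,\sinh^2(\theta d)\le\frac{\theta^2}{1-\theta^2}.
\tag{22}
$$

In the harmonic example of Sec. II B, the left side is exactly half the right side. The range of $\theta$ therefore cannot be enlarged.

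Suppose now that both potentials are non-decreasing. Choose any $b_0$ and set

$$
D_<=\sup_{b\le b_0}D(V_1,V_2),\qquad
D_>=\sup_{b\ge b_0}\frac{b_0^2}{b^2}D(V_1,V_2),\qquad
\epsilon_j=\Big(\int_0^{b_0}\!\sqrt{V_j}\,db\Big)^{-2}.
$$

The constant $D_>$ is finite by Sec. II A. For $b\ge b_0$, monotonicity gives $d_j(b)\ge(b/b_0)\sqrt{\epsilon/\epsilon_j}$, and hence

$$
\frac b{b_0}\le\frac{\sinh\theta d_j(b)}{\sinh\big(\theta\sqrt{\epsilon/\epsilon_j}\big)} .
$$

Split the integral in Eq. (19) at $b_0$. In the outer part use this inequality once for each $j$, followed by Cauchy–Schwarz and Eq. (22). The result is

$$
\boxed{\;D(F_1,F_2)\le D_<+\frac{\theta^2}{1-\theta^2}\;
\frac{D_>}{\sinh\big(\theta\sqrt{\epsilon/\epsilon_1}\big)\,\sinh\big(\theta\sqrt{\epsilon/\epsilon_2}\big)}\;}
\tag{23}
$$

Evaluating this bound requires no solution of Eq. (1). It shows that any change of the potential beyond $b_0$ affects the rate by an amount exponentially small in $\sqrt\epsilon$. For $b_0\sim1/m_D$ and $V\sim g^2T$, the scales $\epsilon_j$ are parametrically of order $T$.

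Retuning is covered by the exact scaling law

$$
F[\beta V](\epsilon)=\beta\,F[V](\beta\epsilon),
$$

which follows from Eq. (5). If $V_2$ is close to $\beta V_1$ for $b<b_0$, Eq. (23) shows that its hard rate is close to $\beta F_1(\beta\epsilon)$. Where $F_1\propto\epsilon^{-1/2}$, this is the constant multiple $\sqrt\beta\,F_1$, which a change of $\alpha_s$ absorbs. For the LO, NLO and NP kernels, $V_2/V_1$ varies logarithmically at small $b$ [14], and $D_<$ accounts for that residual variation.

The soft limit is different. As $\epsilon\to0$, the ratio $F_2/F_1$ tends to the average of $V_2/V_1$ with weight $V_1\psi_0^2$. This weight extends to $b\sim1/M$. Even exactly proportional potentials give the ratio $\beta$ there, in place of $\sqrt\beta$.

Such soft differences have little effect on the hadron exponent at large $k$. Suppose two retuned spectra of the form (7) satisfy $|\gamma_2-\gamma_1|\le\delta\,\gamma_1$ for $\omega>\omega_1$. Since $w(x)\le mx$,

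$$
|S_2(k)-S_1(k)|\le\delta\,S_1(k)+\frac mk\int dt\int_0^{\omega_1}\!d\omega\,|\gamma_2-\gamma_1| .
\tag{24}
$$

The soft difference enters with a factor $1/k$, whereas it enters the emission rate of soft gluons at full strength. This agrees with the pattern found for three kernels in Refs. [1,12].

## V. Conclusions & Outlook

The AMY rate of any collision kernel is a positive superposition of Lorentzians in the parton energy. The resulting monotonicity links jet suppression to hadron suppression through the whole in-medium cascade.

For rates of soft-gluon form, the link depends only on the escape scale and on one number, $\xi$, which describes the shower when the plasma forms. The parameter scan of Ref. [1] is thereby extended to a criterion valid for all kernels, overall couplings and medium histories. The criterion also gives an upper limit on how far the shower may have developed. Equations (20) and (23) similarly extend the comparison of three kernels to general pairs of kernels.

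The two sets of results have different scope. Equations (6) and (19)–(23) are exact properties of the infinite-medium AMY equation. The jet bounds also assume (i)–(iii) and power-law spectra. MARTINI departs from these assumptions through energy gain, recoils, frozen thermal partons and string hadronization. We have not evaluated $\xi$ for the PYTHIA shower, so we do not claim to have rederived the particular exclusion found in Ref. [1]. The bound also cannot distinguish late formation from color coherence.

The distribution of $\xi$ can be obtained from a $p+p$ generator alone, so a shower prescription can be screened before any heavy-ion simulation. The main open problem is to extend Eq. (6) to rates in a finite medium.

## Appendix A: Construction of the solution

The boundary conditions are that $\psi$ has the singularity of $\psi_0$ at $b=0$ and decays at infinity. To state them precisely, let $\mathcal H=\{f\in H^1:V^{1/2}f\in L^2\}$. Equation (3) means that $\chi\in\mathcal H$ and

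$$
(A^{1/2}f,A^{1/2}\chi)=2i\epsilon\,(V^{1/2}f,V^{1/2}\psi)\qquad\text{for all }f\in\mathcal H .
\tag{A1}
$$

*Uniqueness.* The difference of two solutions obeys the homogeneous equation. Use it as $f$ and take the real part. This shows that it vanishes.

*Existence.* The operator $B=V^{1/2}A^{-1/2}$ is closed and densely defined. By von Neumann's theorem, $K=BB^*$ is self-adjoint and non-negative. Also $\varphi\in L^2$, since $|\psi_0|\sim1/b$ at the origin and $\psi_0$ decays exponentially. Set

$$
u=(1-2i\epsilon K)^{-1}\varphi,\qquad\chi=2i\epsilon A^{-1/2}B^*u .
$$

Then $V^{1/2}\chi=2i\epsilon Ku=u-\varphi$. Thus $\chi\in\mathcal H$ and $V^{1/2}\psi=u$, which is Eq. (5). The left side of Eq. (A1) equals $2i\epsilon(BA^{1/2}f,u)=2i\epsilon(V^{1/2}f,u)$, as required.

*The rate.* Insert $f=\psi_0e^{-h^2/\Lambda^2}$ in Eq. (A1). The left side is $\int d^2h\,\mathbf h\cdot\chi/(2\pi)^2$ with a Gaussian cutoff. As $\Lambda\to\infty$, $V^{1/2}f\to\varphi$ in $L^2$ by dominated convergence. This justifies Eq. (4).

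## Appendix B: Dipole sizes and the comparison identity

Let $\eta(b)$ be real, bounded and Lipschitz, and let it vanish near the origin. Away from the origin $A\psi_0=0$. Taking $f=\eta^2\psi$ in Eq. (A1) therefore gives

$$
\int d^2b\,\big[\nabla(\eta^2\bar\psi)\cdot\nabla\psi+(M^2-2i\epsilon V)\eta^2|\psi|^2\big]=0 ,
$$

with a sum over the two components of $\psi$. The real part is

$$
\|\nabla(\eta\psi)\|^2+M^2\|\eta\psi\|^2=\|\psi\nabla\eta\|^2 .
\tag{B1}
$$

The imaginary part, followed by Cauchy–Schwarz and Eq. (B1), gives

$$
\epsilon\int d^2b\,V\eta^2|\psi|^2=\mathrm{Im}\int d^2b\;\bar\psi\,\nabla\eta\cdot\nabla(\eta\psi)\le\|\psi\nabla\eta\|^2 .
\tag{B2}
$$

*Proof of Eq. (22).* For $a,n>0$ choose

$$
\eta=\sinh\big[\theta\min\{\max(d-a,0),\,n\}\big].
$$

By Eq. (21), $|\nabla\eta|^2\le\theta^2\epsilon V(1+\eta^2)$. Dividing Eq. (B2) by $\epsilon F$ gives

$$
\int d^2b\,\nu\,\eta^2\le\theta^2\Big(1+\int d^2b\,\nu\,\eta^2\Big).
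$$

The integral is finite because $\eta$ is bounded, so it is at most $\theta^2/(1-\theta^2)$. Monotone convergence as $a\to0$ and $n\to\infty$ proves Eq. (22).

*Proof of the comparison identity.* In Eq. (B1), take $\eta=e^{M\min(b,n)/2}$ outside a fixed disk, cut off smoothly inside it. Outside the disk $|\nabla\eta|\le M\eta/2$, so $\|\eta\psi\|$ is bounded uniformly in $n$. Thus $\psi$ decays exponentially in $L^2$.

The potentials grow at most as $b^2$. Each of $\bar\chi_1$ and $\bar\chi_2$ is therefore an allowed test function in the equation for the other potential. The two left sides of Eq. (A1) coincide, so

$$
\int d^2b\;V_1\,\chi_2\cdot\psi_1=\int d^2b\;V_2\,\chi_1\cdot\psi_2 .
$$

Substituting $\chi_j=\psi_j-\psi_0$ gives

$$
(\psi_0,V_2\psi_2)-(\psi_0,V_1\psi_1)=\int d^2b\,(V_2-V_1)\,\psi_1\cdot\psi_2 .
$$

The real part of this equation is the identity used in Sec. IV B.
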